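\documentclass{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{assumptionA}{Assumption A}
\newtheorem*{assumptionB}{Assumption B}
\newtheorem*{assumptionC}{Assumption C}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Om}{\Omega}
\newcommand{\pO}{\partial\Omega}
\newcommand{\Li}{L^\infty_\alpha}
\newcommand{\kk}{\mathsf k}
\DeclareMathOperator{\cof}{cof}
\allowdisplaybreaks

\begin{document}

\title[Analytic regularity in convex domains]{Analytic regularity of the stationary linearized Boltzmann equation in convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the density, the flow velocity, the temperature and all other moments of a bounded solution of the stationary linearized Boltzmann equation are real analytic inside every bounded convex domain. The incoming data must be analytic in the velocity, as they are for diffuse reflection, but they need only be bounded in the position. No condition is placed on the smoothness, the curvature or the size of the domain, and the constants in the resulting Cauchy estimates do not depend on the domain. If the boundary is analytic with positive Gaussian curvature and the data are analytic, then the distribution function itself is analytic at all interior points and nonzero velocities, for both the incoming and the diffuse reflection problems. Conversely, the Cauchy estimates cannot hold uniformly on the dilates of any non-convex $C^1$ domain.
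\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

The Boltzmann equation with angular cutoff contains no diffusion, so the regularity of its solutions depends strongly on the boundary. Jumps in the boundary data travel into the gas along straight lines \cite{ABDG}, and a non-convex wall creates jumps even from smooth data \cite{Kim}. A convex wall keeps the grazing singularity on the boundary, but collisions spread it to all velocities there, and second derivatives can fail to exist at the wall \cite{GKTT}. The Stokes and Laplace equations, which describe the same gas macroscopically, behave very differently. Their solutions are real analytic in the interior, however rough the wall and the wall data are. We show that in a convex domain the macroscopic quantities of the kinetic solution have this property too.

Let $\Om\subset\R^3$ be a bounded convex domain with outward unit normal $n$, and put $\Gamma^\pm:=\{(x,v)\in\pO\times\R^3\mid \pm n(x)\cdot v>0\}$. Our equation is
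\begin{equation}\label{eq}
v\cdot\nabla_x f=Lf\quad\text{in }\Om\times\R^3,
\end{equation}
where $L$ is the collision operator linearized at $M(v)=\pi^{-3/2}e^{-|v|^2}$. We impose either the incoming condition
\begin{equation}\label{in}
f=g\quad\text{on }\Gamma^-,
\end{equation}
or the diffuse reflection condition
\begin{equation}\label{diff}
f=g+M^{1/2}Pf\quad\text{on }\Gamma^-,\qquad
Pf(x):=2\sqrt\pi\int_{n(x)\cdot v>0}fM^{1/2}\,n(x)\cdot v\,dv .
\end{equation}
For the existence of bounded solutions, see \cite{CHK2,EGKM} and Remark \ref{rem:exist}.

For the linearized equation, interior H\"older continuity was obtained in \cite{Chen}, pointwise bounds on first derivatives in \cite{CHK1}, and $H^s_x$ regularity for $s<1$ in \cite{CCHS}. Chen, Hsia, Kawagoe and Su \cite{CHKS} found the range of $p$ for $W^{1,p}$ solutions in small convex domains: it is $p<2$ in general, and $p<3$ when the Gaussian curvature is positive. For positively curved domains of any size, the range $p<3$ was reached in \cite{CK2,CHK2}, for the nonlinear equation near equilibrium. The highest order of regularity that we know of in the literature on these domains is $C^{1,\beta}$, $\beta<1$, away from the grazing set. It is due to Chen and Kim \cite{CK1}, who also treat the nonlinear equation and who motivate their work by the contrast with the analytic solutions of the Laplace equation. In a half-space, analyticity in the directions parallel to the wall is propagated by the time-dependent equation \cite{CCD}.

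These works leave open how regular a stationary solution really is inside the gas, and which properties of the boundary this depends on. We answer this question at the analytic level for the linearized equation. Our hypothesis on $L$ is an analytic version of the kernel bounds used in \cite{CHKS}. We write $a\lesssim b$ for $a\le Cb$, and $\hat v:=v/|v|$.

\begin{assumptionA}
We have $Lf=-\nu(|v|)f+Kf$ with $Kf(v)=\int_{\R^3}k(v,v^*)f(v^*)\,dv^*$. Here $\nu\ge\nu_0>0$, the kernel $k$ is continuous on $\{v\ne v^*\}$, and
\[
k(v,v^*)=\kappa(r,r^*,b),\qquad r=|v|,\quad r^*=|v^*|,\quad b=|\hat v-\hat v^*|^2 .
\]
There are $0<\rho<1$ and $0<\theta<1$ such that, for fixed $r,r^*>0$ and $0<b\le4$, the functions $\nu(\mu r)$ and $\kappa(\mu r,\mu r^*,\lambda b)$ extend holomorphically to $|\mu-1|<\theta$, $|\lambda-1|<\theta$, with
\begin{equation}\label{A}
|\nu(\mu r)|\lesssim\nu(r),\qquad
|\kappa(\mu r,\mu r^*,\lambda b)|\lesssim \bar k(v,v^*):=\frac{E_\rho(v,v^*)}{|v-v^*|},
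\end{equation}
where
\[
E_\rho(v,v^*):=\exp\Big(-\frac{1-\rho}4\Big(|v-v^*|^2+\frac{(|v|^2-|v^*|^2)^2}{|v-v^*|^2}\Big)\Big).
\]
\end{assumptionA}

\begin{remark}
The cross sections $|v-v^*|^\gamma|\cos\vartheta|$ with $0\le\gamma\le1$, which include hard spheres, satisfy Assumption A for every $\rho\in(0,1)$. See Proposition \ref{prop:A}.
\end{remark}

Let $\tau(x,v):=\inf\{s>0\mid x-sv\notin\Om\}$ and $q(x,v):=x-\tau(x,v)v$, and define
\[
Jg(x,v):=e^{-\nu\tau(x,v)}g(q(x,v),v),\qquad
Sh(x,v):=\int_0^{\tau(x,v)}e^{-\nu s}h(x-sv,v)\,ds .
\]
Fix $0\le\alpha<(1-\rho)/2$. Let $\Li$ be the space of Borel functions with $\|f\|_\alpha:=\sup e^{\alpha|v|^2}|f(x,v)|<\infty$; the velocity $v=0$ is always omitted. A solution of \eqref{eq}, \eqref{in} is a function $f\in\Li$ that satisfies
\begin{equation}\label{IE}
f=Jg+SKf
\end{equation}
at every point. For \eqref{diff}, we replace $g$ by $g+M^{1/2}Pf$ and require the identity on $\Gamma^+$ as well. Solutions defined almost everywhere are covered by Remark \ref{rem:ae}.

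Decreasing $\theta$, we may suppose that $1-2\theta-\theta^2>2\alpha$. Put
\[
\mathcal C:=\{v+v'\mid v\in\R^3\setminus\{0\},\ v'\in\C^3,\ |v'|<\theta|v|\}.
\]

\begin{assumptionB}
The datum $g$ is the restriction of a Borel function on $\pO\times\mathcal C$ that is holomorphic in the second variable, and
\[
\|g\|_{\alpha,\theta}:=\sup\{e^{\alpha|v|^2}|g(y,v+v')|\mid y\in\pO,\ v\in\R^3,\ |v'|<\theta|v|\}<\infty .
\]
\end{assumptionB}

\begin{assumptionC}
The datum $g$ extends holomorphically to $\mathcal U\times\mathcal C$, where $\mathcal U$ is a neighborhood of $\pO$ in $\C^3$, and the bound in Assumption B holds for $y\in\mathcal U$.
\end{assumptionC}

\begin{remark}\label{rem:data}
Assumption B holds when $g/M^{1/2}$ is a polynomial in $v$ with bounded measurable coefficients. This covers the linearized emission from a wall with arbitrary bounded density, velocity and temperature. Since $Pf$ is bounded, a solution of the diffuse reflection problem also solves an incoming problem whose datum $g+M^{1/2}Pf$ satisfies Assumption B whenever $g$ does.
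\end{remark}

We describe a velocity by its speed and by the boundary point from which the particle comes. Set
\[
\omega(x,y):=\frac{x-y}{|x-y|},\qquad \mathcal F(x,r,y):=f(x,r\omega(x,y))\qquad(x\in\Om,\ r>0,\ y\in\pO),
\]
so that $f(x,v)=\mathcal F(x,|v|,q(x,v))$. For a polynomial $p$, the corresponding moment is
\[
U_p(x):=\int_{\R^3}f(x,v)p(v)M^{1/2}(v)\,dv .
\]
Finally, let $d(x):=\operatorname{dist}(x,\pO)$.

\begin{theorem}\label{main}
Let $L$ satisfy Assumption A, and let $0\le\alpha<(1-\rho)/2$.
\begin{enumerate}
\item[(i)] Let $\Om$ be any bounded convex domain, let $g$ satisfy Assumption B, and let $f\in\Li$ solve \eqref{eq}, \eqref{in}. Then every moment $U_p$ is real analytic in $\Om$, and $\mathcal F(\cdot,\cdot,y)$ is real analytic in $\Om\times(0,\infty)$ for every $y\in\pO$. For every multi-index $\beta$,
\begin{equation}\label{cauchy}
\begin{split}
&|\partial_x^\beta U_p(x)|+e^{\alpha r^2}|\partial_x^\beta\mathcal F(x,r,y)|\\
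&\qquad\le C_p\,\beta!\,\Big(\frac{C}{\min\{d(x),1\}}\Big)^{|\beta|}\big(\|f\|_\alpha+\|g\|_{\alpha,\theta}\big).
\end{split}
\end{equation}
The constant $C$ depends only on $L$, $\alpha$ and $\theta$, and $C_p$ depends in addition on $p$. Neither depends on $\Om$.

\item[(ii)] Suppose also that $\pO$ is real analytic with positive Gaussian curvature and that $g$ satisfies Assumption C. Let $f\in\Li$ solve \eqref{eq} with either \eqref{in} or \eqref{diff}. Then $f$ is real analytic in $\Om\times(\R^3\setminus\{0\})$. Its trace on $\Gamma^+$ is real analytic, and the moments of its boundary trace are real analytic on $\pO$.

\item[(iii)] Convexity is necessary for \eqref{cauchy}, in the sense of Lemma \ref{lem:opt}.
\end{enumerate}
\end{theorem}

By Remark \ref{rem:data}, statement (i) also applies to diffuse reflection. It covers, for example, a cube of any size with a discontinuous wall temperature. There $f$ is in general discontinuous, and (i) says that all of its roughness enters through the exit point $q(x,v)$. Flat parts of the wall lower the global Sobolev exponent \cite{CHKS}, but they have no effect on the interior analyticity of the macroscopic quantities. Statement (ii) shows in particular that the stress and the heat flux on an analytic wall are analytic functions.

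Analyticity also gives unique continuation. We call $f(x,\cdot)$ a local equilibrium if it agrees almost everywhere with an element of $\operatorname{span}\{1,v,|v|^2\}M^{1/2}$.

\begin{corollary}\label{cor}
In the situation of Theorem \ref{main}(i), the set of points $x$ at which $f(x,\cdot)$ is a local equilibrium either has measure zero or is all of $\Om$. Two such solutions that agree on $E\times\R^3$, for a set $E\subset\Om$ of positive measure, agree almost everywhere in $\Om\times\R^3$.
\end{corollary}

Some restrictions in the theorem are unavoidable. The moments need not be smooth up to the wall, where their gradient can blow up logarithmically \cite{CH}. The velocity $v=0$ must be excluded from (ii) already when $K=0$, because of the factor $e^{-\nu|x-q|/|v|}$. Two further limitations come from the method. We do not treat the nonlinear equation, whose gain term is not preserved by the deformation below. Also, the unit of length in \eqref{cauchy} is the mean free path, and we do not claim that $\min\{d,1\}$ can be replaced by $d$.

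We now outline the proof. Rather than differentiate the equation, we move $x$ to a complex point $z$ with $|z-x|<\epsilon\min\{d(x),1\}$, while the exit point $y$ stays real and fixed. Let $X_\epsilon$ be the space of functions that extend boundedly and holomorphically under this deformation; the precise definition is in Section \ref{sec:pre}. Convexity is used twice. First, $d$ is concave, so the complex segment from $y$ to $z$ stays in the permitted region. Second, the directions of two such segments remain close to the real ones \emph{relative to the angle between them}, so the singularity of $k$ is never crossed. Hence neither transport nor collision shrinks the region of holomorphy.

\begin{lemma}\label{lem:bdd}
There are $\epsilon_1>0$ and $C_0\ge1$ such that, for $0<\epsilon\le\epsilon_1$, the operators $S$ and $K$ have norm at most $C_0$ on both $\Li$ and $X_\epsilon$, and $Jg\in X_\epsilon$. In the setting of (i), $\|Jg\|_{X_\epsilon}\le\|g\|_{\alpha,\theta}$, and $\epsilon_1$ and $C_0$ do not depend on $\Om$.
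\end{lemma}

The Picard series for \eqref{IE} is not available in a large domain. The next lemma takes the place of a smallness assumption.

\begin{lemma}\label{lem:split}
For every $\eta>0$ there are a decomposition $KSK=A+B$ and a number $\epsilon(\eta)>0$ with the following property. For $0<\epsilon\le\epsilon(\eta)$, the operator $A$ has norm at most $\eta$ on both $\Li$ and $X_\epsilon$, and $B$ is bounded from $\Li$ to $X_\epsilon$. In the setting of (i), $\epsilon(\eta)$ and the bound for $B$ do not depend on $\Om$.
\end{lemma}

Iterating \eqref{IE} once gives
\begin{equation}\label{iter}
f=(Jg+SKJg+SBf)+SAf .
\end{equation}
The bracket lies in $X_\epsilon$ and $SA$ is a contraction on both spaces, so $f\in X_\epsilon$. This will prove (i).

For (ii), we must also move $y$ along the complexified boundary. A deformation of $\Om$ bends its chords, and positive curvature leaves enough room to absorb the bending in the displacement $z-x$. We set up the deformation so that Lemmas \ref{lem:bdd} and \ref{lem:split} are proved for both settings at once.

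Several ingredients have a history. Replacing a velocity integral by an integral over $\Om$ or $\pO$ goes back to Vidav \cite{Vidav} and is central in \cite{Chen,CHK1,CK1}. Proving analyticity through the dependence on a parameter is the method of Angenent \cite{Ang}. Continuing a family of real changes of variables to complex parameters is the idea of analytic distortion \cite{AC,Hun}. For isotropic scattering, the density solves a closed weakly singular integral equation, whose interior smoothness is classical \cite{Vai}; there is no such equation for the Boltzmann kernel. The new ingredients here are the deformation and its two geometric properties, Lemmas \ref{lem:geo}(c) and \ref{lem:seg}.

The precise form of (iii) is the following.

\begin{lemma}\label{lem:opt}
Let $\Om$ be a bounded connected $C^1$ domain that is not convex. There is $\varphi\in C_c^\infty(\R^3)$ with the following property. For small $\lambda>0$, the incoming problem in $\lambda\Om$ with $g=\varphi(y/\lambda)M^{1/2}$ has a unique solution $f_\lambda\in\Li$, and $\|f_\lambda\|_\alpha+\|g\|_{\alpha,\theta}$ is bounded uniformly in $\lambda$. However, the densities $U_1$ of these solutions do not satisfy \eqref{cauchy} with any constants independent of $\lambda$.
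\end{lemma}

Section \ref{sec:pre} verifies Assumption A and constructs the deformation. Section \ref{sec:convex} proves Lemmas \ref{lem:bdd} and \ref{lem:split}, statement (i) and Corollary \ref{cor}. Section \ref{sec:curved} treats the boundary operators and proves (ii). Section \ref{sec:counter} proves Lemma \ref{lem:opt}.

\section{Preliminaries}\label{sec:pre}

\subsection{The collision operator}
Put $W(v,v^*):=e^{\alpha(|v|^2-|v^*|^2)}$. The inequality of arithmetic and geometric means gives $WE_\rho\le E_{\rho+2\alpha}$, and $\rho+2\alpha<1$. Therefore
\begin{equation}\label{caf}
\int_{\R^3}\bar kW\,dv^*\lesssim\frac1{1+|v|},\qquad
\int_{\R^3}\bar kW\,\frac{dv^*}{|v^*|}\lesssim1 .
\end{equation}
The first bound is the classical estimate $\int|v-v^*|^{-1}E_{\rho'}\,dv^*\lesssim(1+|v|)^{-1}$ for $0<\rho'<1$; see \cite{Caf} or \cite[Section 2]{CHKS}. The second follows from $\bar kW\le|v-v^*|^{-1}e^{-c|v-v^*|^2}$. By \eqref{A} and the Schwarz lemma, we also have
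\begin{equation}\label{nu}
\nu(\mu r)=\nu(r)\big(1+O(|\mu-1|)\big)\qquad\text{uniformly in }r .
\end{equation}

\begin{proposition}\label{prop:A}
For the cross section $|v-v^*|^\gamma|\cos\vartheta|$ with $0\le\gamma\le1$, and for every $0<\rho<1$, Assumption A holds with some $\theta>0$.
\end{proposition}

\begin{proof}
For a unit vector $e$, scaling gives $\nu(\mu r)=c\mu^{3+\gamma}\int|re-u|^\gamma e^{-\mu^2|u|^2}du$. This proves the assertions on $\nu$. Put
\[
D:=|v-v^*|^2=(r-r^*)^2+rr^*b,\qquad Z:=\frac{|v\times v^*|^2}{D}=\frac{(rr^*)^2\,b\,(1-b/4)}{D}.
\]
Grad's formula \cite{Grad} reads
\[
k=c_2D^{-1/2}E_0\,I(D,Z)-c_1D^{\gamma/2}e^{-(r^2+r^{*2})/2},
\]
where $E_0$ is $E_\rho$ with $\rho=0$, and
\[
I(D,Z)=\int_{\R^2}e^{-|\xi+\xi_0|^2}(|\xi|^2+D)^{(\gamma-1)/2}\,d\xi,\qquad|\xi_0|^2=Z .
\]
If $\gamma=1$, then $I=\pi$. Otherwise put $a=(1-\gamma)/2$. Writing the power as a Gamma integral, we find
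\[
I(D,Z)=\frac{\pi}{\Gamma(a)}\int_0^\infty\frac{s^{a-1}}{1+s}\exp\Big(-sD-\frac{sZ}{1+s}\Big)ds .
\]

Now replace $(r,r^*,b)$ by $(\mu r,\mu r^*,\lambda b)$. Then $D$ becomes $(1+O(\theta))D$, and $Z$ becomes
\[
(1+O(\theta))\frac{(rr^*)^2b}{D}\Big(1-\frac b4+O(\theta b)\Big).
\]
The real part of this number is at least $-C\theta D$, because $rr^*b\le D$. Hence $I$ is holomorphic in $(\mu,\lambda)$ and $|I|\lesssim e^{C\theta D}$. The first term of $k$ is thus $O(D^{-1/2}E_{C\theta})$. The second term is $O(\bar k)$ for small $\theta$, since
\[
D+\frac{(r^2-r^{*2})^2}{D}\le|v-v^*|^2+|v+v^*|^2=2(r^2+r^{*2}).\qedhere
\]
\end{proof}

\subsection{Deformation of the phase space}
In a convex domain, $d$ is concave on $\overline\Om$, and
\begin{equation}\label{G1}
n(y)\cdot(y-x)\ge d(x)\qquad(x\in\overline\Om)
\end{equation}
at every $y\in\pO$ where the normal exists. We define a gauge $\delta\le d$ and a family of maps $\phi_t$ in two settings.

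\emph{Setting I, for statement (i).} Put $\delta:=\min\{d,1\}$ and $\phi_t:=\mathrm{id}$. The parameter $t$ is absent, and is read as $0$ in all formulas. Points $x$ range over $\Om$. No constant below depends on $\Om$ in this setting.

\emph{Setting II, for statement (ii).} Points $x$ range over $\overline\Om$, and constants may depend on $\Om$ and $\mathcal U$. Since the curvature is positive, there is $R\ge2$ such that
\begin{equation}\label{G2}
n(y)\cdot(y-x)\ge\frac{|x-y|^2}{R}\qquad(x\in\overline\Om,\ y\in\pO).
\end{equation}
This is the chord estimate of \cite[Proposition 5.9]{CCHS}. Put
\[
\delta(x):=\min_{y'\in\pO}\Big(n(y')\cdot(y'-x)-\frac{|x-y'|^2}{2R}\Big).
\]
Since $d(x)=\min_{y'}n(y')\cdot(y'-x)$, we have $d/2\le\delta\le d$. Each function in the minimum has Hessian $-I/R$. Thus, for $y\in\pO$ and $0<s<1$,
\begin{equation}\label{G3}
\delta((1-s)y+sx)\ge s\delta(x)+\frac{s(1-s)}{2R}|x-y|^2 .
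\end{equation}

Let $\Pi$ be the nearest point projection onto $\pO$. It is real analytic in a tubular neighborhood of $\pO$, so it extends holomorphically near $\pO$. Let $\chi$ be a smooth function with compact support in the tubular neighborhood, equal to $1$ on $\pO$. The parameter $t\in\C^{12}$ is an affine map of $\C^3$, and we put
\[
\phi_t(x):=x+\chi(x)\big\{\Pi\big(\Pi x+c\,t(\Pi x)\big)-\Pi x\big\}.
\]
We fix $c>0$ so small that $\phi_t$ is holomorphic in $|t|<1$, and that $\phi_t-\mathrm{id}$ and its first two differentials in $x$ have norm at most $|t|/R$. For real $t$, the map $\phi_t$ is then a diffeomorphism of $\R^3$. It sends the compact connected surface $\pO$ into itself, hence onto itself. It therefore preserves $\Om$, and $d(\phi_t(x))\ge d(x)/2$.

\medskip
The following notation applies to both settings. Our parameter is $\zeta=(w,t,m)$ with $w\in\C^3$ and $m\in\C$, and $|\zeta|:=\max\{|w|,|t|,|m|\}$. The dot product is extended bilinearly to $\C^3$, and $[a]:=\sqrt{a\cdot a}$ with the principal branch. For $y\in\pO\setminus\{x\}$, put
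\begin{gather*}
z:=\phi_t(x)+\delta(x)w,\qquad y^t:=\phi_t(y),\qquad\mu:=1+m,\\
\ell:=[z-y^t],\qquad\omega^\zeta(x,y):=\frac{z-y^t}{\ell},\qquad N^t(y):=\cof(D\phi_t(y))\,n(y).
\end{gather*}

\begin{lemma}\label{lem:geo}
For small $|\zeta|$, the following estimates hold uniformly in $x$, $y$ and $y'$.
\begin{enumerate}
\item[(a)] $|(z-y^t)-(x-y)|\lesssim|\zeta||x-y|$. In particular, $\ell=(1+O(|\zeta|))|x-y|$ and $\omega^\zeta=\omega+O(|\zeta|)$.
\item[(b)] Wherever $n(y)$ exists,
\[
j_0(x,y;\zeta):=\frac{N^t(y)\cdot(y^t-z)}{n(y)\cdot(y-x)}=1+O(|\zeta|).
\]
\item[(c)] For $x\in\Om$ and distinct $y,y'\in\pO$,
\[
\Lambda(x,y,y';\zeta):=\frac{1-\omega^\zeta(x,y)\cdot\omega^\zeta(x,y')}{1-\omega(x,y)\cdot\omega(x,y')}=1+O(|\zeta|).
\]
\end{enumerate}
All these quantities are holomorphic in $\zeta$.
\end{lemma}

\begin{proof}
Statement (a) follows from $\delta(x)\le|x-y|$ and the Lipschitz bound on $\phi_t-\mathrm{id}$. For (b), Taylor's formula gives
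\[
y^t-z=D\phi_t(y)(y-x)-\delta(x)w+O(|t||x-y|^2).
\]
The product of the first term with $N^t(y)$ is $\det D\phi_t(y)\,n(y)\cdot(y-x)$. The other two terms are controlled by \eqref{G1} and \eqref{G2}.

For (c), put $a=x-y$, $a'=x-y'$, $a_\zeta=z-y^t$ and $a'_\zeta=z-y'^t$. We may suppose that $|a|\le|a'|$. Let $\Theta>0$ be the angle between $a$ and $a'$. If $\Theta\ge\pi/2$, then (c) follows from (a). So let $\Theta<\pi/2$. With $c_\zeta=\omega^\zeta(x,y)\cdot\omega^\zeta(x,y')$, Lagrange's identity gives
\[
1-c_\zeta=\frac{(a_\zeta\times a'_\zeta)\cdot(a_\zeta\times a'_\zeta)}{(1+c_\zeta)[a_\zeta]^2[a'_\zeta]^2}.
\]
By (a), it suffices to prove that
\begin{equation}\label{cross}
|a_\zeta\times a'_\zeta-a\times a'|\lesssim|\zeta||a\times a'|.
\end{equation}
With $G=D\phi_t(x)$, we have
\[
a_\zeta=Ga+\delta(x)w+O(|t||a|^2),\qquad a'_\zeta-a_\zeta=G(a'-a)+O(|t||a'||y-y'|).
\]
Taking the cross product of these two vectors yields
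\begin{equation}\label{cross2}
a_\zeta\times a'_\zeta=\cof(G)(a\times a')+O\big(|w|d(x)|y-y'|\big)+O\big(|t||a||a'||y-y'|\big).
\end{equation}

Let $x_0$ be the foot of the perpendicular from $x$ to the line through $y$ and $y'$, so that $|a\times a'|=|x-x_0||y-y'|$. If $x_0$ is not strictly between $y$ and $y'$, then $x_0\notin\Om$ by convexity, and $|x-x_0|\ge d(x)$. Otherwise the perpendicular divides $\Theta$ into two angles, one of which is at most $\pi/4$, and $|x-x_0|\ge|a|/\sqrt2\ge d(x)/\sqrt2$. In both cases
\[
d(x)|y-y'|\le\sqrt2\,|a\times a'| .
\]
This controls the first error in \eqref{cross2}.

The second error occurs only in Setting II. There the inverse of the map $y\mapsto\omega(x,y)$ has a differential of norm at most $|x-y|^2/(n(y)\cdot(y-x))\le R$. Hence $|y-y'|\le R\Theta\le\frac\pi2R\sin\Theta$, that is, $|a||a'||y-y'|\le\frac\pi2R|a\times a'|$. This proves \eqref{cross}.
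\end{proof}

The phase space is $\Om\times(\R^3\setminus\{0\})$ in Setting I, and the union of this set with $\Gamma^+$ in Setting II. Each of its points has the form $(x,v)=(x,r\omega(x,y))$ with $r=|v|$ and $y=q(x,v)$. We deform it by
\[
\Phi_\zeta(x,v):=(z,v^\zeta),\qquad v^\zeta:=\mu r\,\omega^\zeta(x,y).
\]
For small real $\zeta$, this is again a point of the phase space, with speed $\mu r$ and exit point $y^t$. It lies on $\Gamma^+$ exactly when $(x,v)$ does. The next lemma shows that a deformed trajectory consists of deformed points whose parameter is no larger.

\begin{lemma}\label{lem:seg}
For $0<s<1$, put $x_s:=(1-s)y+sx$ and $z_s:=(1-s)y^t+sz$. There is a parameter $\zeta_s=(w_s,t,m)$, holomorphic in $\zeta$ and real for real $\zeta$, such that
\[
z_s=\phi_t(x_s)+\delta(x_s)w_s,\qquad\omega^{\zeta_s}(x_s,y)=\omega^\zeta(x,y),\qquad|\zeta_s|\le|\zeta| .
\]
In particular, $\Phi_{\zeta_s}(x_s,v)=(z_s,v^\zeta)$.
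\end{lemma}

\begin{proof}
The first identity defines $w_s$:
\[
\delta(x_s)w_s=s\delta(x)w+e_s,\qquad e_s:=(1-s)\phi_t(y)+s\phi_t(x)-\phi_t(x_s).
\]
In Setting I, $e_s=0$ and $\delta(x_s)\ge s\delta(x)$ by concavity. In Setting II, we have $|e_s|\le|t|s(1-s)|x-y|^2/(2R)$, and we use \eqref{G3}. In both cases $\delta(x_s)>0$ and $|w_s|\le|\zeta|$. The second identity follows from $z_s-y^t=s(z-y^t)$.
\end{proof}

Every $x'\in\Om\setminus\{x\}$ can be written uniquely as $x'=(1-s)y_*+sx$ with $y_*\in\pO$ and $0<s<1$. We denote by $z'$ and $\zeta'$ the point $z_s$ and the parameter $\zeta_s$ that Lemma \ref{lem:seg} associates with $(x,y_*,s)$. Thus
\begin{equation}\label{zz}
z-z'=(1-s)(z-y_*^t),\qquad|(z-z')-(x-x')|\lesssim|\zeta||x-x'| .
\end{equation}

\begin{lemma}\label{lem:cov}
Fix $x$ and a small real $\zeta$.
\begin{enumerate}
\item[(a)] The map $v\mapsto v^\zeta$ is a bijection from the velocities of the phase space at $x$ onto those at $z$, and
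\[
dv^\zeta=j\,dv,\qquad j(x,v;\zeta):=\mu^3|x-y|^3\ell^{-3}j_0(x,y;\zeta).
\]
\item[(b)] The map $x'\mapsto z'$ is a bijection from $\Om\setminus\{x\}$ onto $\Om\setminus\{z\}$, and $dz'=j_0(x,y_*;\zeta)\,dx'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $d\Sigma$ be the surface measure. The area formula, which is valid on the Lipschitz surface $\pO$, gives
\[
dv=r^2\,\frac{n(y)\cdot(y-x)}{|x-y|^3}\,dr\,d\Sigma(y),\qquad
dx'=(1-s)^2\,n(y_*)\cdot(y_*-x)\,ds\,d\Sigma(y_*).
\]
Write the same formulas at $z$, and use $n(y^t)\,d\Sigma(y^t)=N^t(y)\,d\Sigma(y)$.
\end{proof}

We fix $\epsilon_1\in(0,\theta)$ so small that the preceding statements hold for $|\zeta|<\epsilon_1$. We also require that $|z-x|\le1$, that $y^t\in\mathcal U$ in Setting II, and that the relative errors in \eqref{nu}, in Lemma \ref{lem:geo}, in \eqref{zz}, in $j=1+O(|\zeta|)$ and in $v^\zeta=v+O(|\zeta||v|)$ are all less than $\min\{\theta,1/100\}$.

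\subsection{The function space}
For $0<\epsilon\le\epsilon_1$, let $X_\epsilon$ be the set of Borel functions $f$ on the phase space with the following property. For each $(x,v)$, the function $\zeta\mapsto f(\Phi_\zeta(x,v))$, defined for real $\zeta$, extends to a holomorphic function $f^\sharp(x,v;\zeta)$ on $|\zeta|<\epsilon$, and
\[
\|f\|_{X_\epsilon}:=\sup_{x,v}\,\sup_{|\zeta|<\epsilon}e^{\alpha|v|^2}|f^\sharp(x,v;\zeta)|<\infty .
\]
The extension is unique. It is jointly Borel, because its Taylor coefficients at $\zeta=0$ are limits of real difference quotients. Uniform limits of holomorphic functions are holomorphic, so $X_\epsilon$ is a Banach space. Clearly $\|f\|_\alpha\le\|f\|_{X_\epsilon}$.

The operator $S$ reads its argument only at interior points. In Setting II, we therefore evaluate $K$, $A$ and $B$ only for $x\in\Om$, and set their values on $\Gamma^+$ equal to zero.

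\section{Regularity on convex domains}\label{sec:convex}

All the extensions below are obtained in the same way. We change variables for real $\zeta$, and then observe that the resulting integrand is holomorphic in $\zeta$ and has an integrable majorant.

\begin{proof}[Proof of Lemma \ref{lem:bdd}]
The bounds on $\Li$ follow from $\nu\ge\nu_0$ and \eqref{caf}. By the choice of $\epsilon_1$,
\begin{equation}\label{damp}
\operatorname{Re}\frac{\nu(\mu r)\ell}{\mu r}\ge\frac{\nu_0|x-y|}{2r},\qquad\Big|\frac{\ell}{\mu r}\Big|\le\frac{2|x-y|}r .
\end{equation}
The function $(Jg)^\sharp=e^{-\nu(\mu r)\ell/(\mu r)}g(y^t,v^\zeta)$ is holomorphic in $\zeta$. Since $|v^\zeta-v|<\theta|v|$, it satisfies the required bound by Assumption B in Setting I and by Assumption C in Setting II.

Let $h\in X_\epsilon$. For real $\zeta$, Lemma \ref{lem:seg} gives
\[
Sh(\Phi_\zeta(x,v))=\frac{\ell}{\mu r}\int_0^1\exp\Big(-(1-s)\frac{\nu(\mu r)\ell}{\mu r}\Big)h^\sharp(x_s,v;\zeta_s)\,ds .
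\]
Since $|\zeta_s|\le|\zeta|$, the right-hand side is holomorphic in $|\zeta|<\epsilon$. By \eqref{damp}, its modulus is at most $4\nu_0^{-1}e^{-\alpha r^2}\|h\|_{X_\epsilon}$.

For $K$, write $v^*=r^*\omega(x,y^*)$ and $b=|\hat v-\hat v^*|^2$. For real $\zeta$, the squared distance between the directions of $v^\zeta$ and $(v^*)^\zeta$ is $\Lambda b$, where $\Lambda=\Lambda(x,y,y^*;\zeta)$. Lemma \ref{lem:cov}(a) gives
\[
Kh(\Phi_\zeta(x,v))=\int_{\R^3}\kappa(\mu r,\mu r^*,\Lambda b)\,h^\sharp(x,v^*;\zeta)\,j(x,v^*;\zeta)\,dv^* .
\]
By Lemma \ref{lem:geo}(c) and Assumption A, the integrand is holomorphic in $\zeta$ for almost every $v^*$. It is bounded by $C\bar k(v,v^*)e^{-\alpha|v^*|^2}\|h\|_{X_\epsilon}$, and \eqref{caf} concludes the proof.
\end{proof}

To prove Lemma \ref{lem:split}, we consider operators of the form
\[
V[\kk]h(x,v):=\int_\Om\int_{\R^3}\kk(x,v;x',v')h(x',v')\,dv'dx',
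\]
and put
\[
\|\kk\|_0:=\sup_{x,v}\int_\Om\int_{\R^3}|\kk|\,W(v,v')\,dv'dx' .
\]
We call $\kk$ \emph{admissible} if, for every $(x,v)$ and almost every $(x',v')$, the function
\[
\kk^\sharp(\zeta):=\kk\big(\Phi_\zeta(x,v);\Phi_{\zeta'}(x',v')\big)
\]
extends holomorphically to $|\zeta|<\epsilon_1$, and if
\[
\|\kk\|_*:=\Big\|\sup_{|\zeta|<\epsilon_1}|\kk^\sharp|\Big\|_0<\infty .
\]

\begin{lemma}\label{lem:V}
If $\kk$ is admissible, then $V[\kk]$ has norm at most $\|\kk\|_0$ on $\Li$, and at most $2\|\kk\|_0+4(\epsilon/\epsilon_1)\|\kk\|_*$ on $X_\epsilon$.
\end{lemma}

\begin{proof}
The first bound is immediate. For real $\zeta$, apply Lemma \ref{lem:cov}(b), and then Lemma \ref{lem:cov}(a) at $(x',\zeta')$. This gives
\[
V[\kk]h(\Phi_\zeta(x,v))=\int_\Om\int_{\R^3}\kk^\sharp(\zeta)\,h^\sharp(x',v';\zeta')\,j(x',v';\zeta')\,j_0(x,y_*;\zeta)\,dv'dx' .
\]
The integrand is holomorphic in $|\zeta|<\epsilon$, and $|jj_0|\le2$. The Schwarz lemma, applied on the complex line through $\zeta$, gives $|\kk^\sharp(\zeta)|\le|\kk|+2(\epsilon/\epsilon_1)\sup|\kk^\sharp|$. The second bound follows.
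\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:split}]
\emph{Step 1: the kernel of $KSK$.} In the integral defining $KS$, write the intermediate velocity in polar coordinates and replace the time and the direction by the collision point $x'$. By convexity, $x'$ ranges over all of $\Om$. We obtain $KSK=V[\kk_0]$ with $\kk_0=\mathcal K(v;x-x',v')$, where
\begin{equation}\label{KSK}
\mathcal K(v;\xi,v'):=\frac1{|\xi|^2}\int_0^\infty k(v,\varrho\hat\xi)\,e^{-\nu(\varrho)|\xi|/\varrho}\,k(\varrho\hat\xi,v')\,\varrho\,d\varrho .
\end{equation}
Integrating first in $|\xi|$ and setting $u=\varrho\hat\xi$, we find
\begin{equation}\label{L1}
\iint_{\R^6}|\mathcal K|\,W(v,v')\,d\xi\,dv'\le\frac1{\nu_0}\int_{\R^3}|kW|(v,u)\,du\ \sup_u\int_{\R^3}|kW|(u,v')\,dv' .
\end{equation}

\emph{Step 2: $\kk_0$ is admissible.} Write $v=r\omega(x,y)$ and $v'=r'\omega(x',y')$, and put $\xi=x-x'$. For almost every $(x',v')$, both $y$ and $y'$ differ from $y_*$. By \eqref{zz} and Lemma \ref{lem:seg}, the direction of $z-z'$ is $\omega^\zeta(x,y_*)=\omega^{\zeta'}(x',y_*)$. Replacing $\varrho$ by $\mu\varrho$, we get
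\[
\kk_0^\sharp=\frac{\mu^2}{[z-z']^2}\int_0^\infty\kappa(\mu r,\mu\varrho,\Lambda_1b_1)\,e^{-\nu(\mu\varrho)[z-z']/(\mu\varrho)}\,\kappa(\mu\varrho,\mu r',\Lambda_2b_2)\,\varrho\,d\varrho .
\]
Here $b_1=|\hat v-\hat\xi|^2$, $b_2=|\hat\xi-\hat v'|^2$, $\Lambda_1=\Lambda(x,y,y_*;\zeta)$ and $\Lambda_2=\Lambda(x',y_*,y';\zeta')$. The integrand is holomorphic. The whole expression is dominated by a constant multiple of \eqref{KSK} with $k$ replaced by $\bar k$ and $\nu$ by $\nu_0/2$. By the computation \eqref{L1} and by \eqref{caf}, $\|\kk_0\|_*\lesssim1$.

\emph{Step 3: approximation on the real domain.} The map $v\mapsto(kW)(v,\cdot)$ is continuous from $\R^3$ to $L^1(\R^3)$. Indeed, $kW$ is continuous off the diagonal and is bounded by $C|v-u|^{-1}e^{-c|v-u|^2}$. This map vanishes at infinity by \eqref{caf}. By \eqref{L1}, $(\mathcal KW)(v;\cdot,\cdot)$ is the image of $(kW)(v,\cdot)$ under a fixed bounded linear map from $L^1(\R^3)$ to $L^1(\R^6)$. Hence $\mathcal KW\in C_0(\R^3;L^1(\R^6))$.

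Polynomials times a fixed Gaussian are dense in the Schwartz space, and hence in $C_0(\R^3)$ and in $L^1(\R^6)$. Finite sums of tensor products are dense in $C_0(\R^3;L^1(\R^6))$. So there is a polynomial $\mathsf p$, independent of $\Om$, such that the function
\[
\mathcal B(v;\xi,v'):=\mathsf p(v,\xi,v')\,e^{-(1+\alpha)v\cdot v-\xi\cdot\xi-(1-\alpha)v'\cdot v'}
\]
satisfies $\sup_v\iint|\mathcal K-\mathcal B|W\,d\xi\,dv'\le\eta/4$. Put $\mathsf b:=\mathcal B(v;x-x',v')$, and define
\[
B:=V[\mathsf b],\qquad A:=V[\kk_0-\mathsf b].
\]

\emph{Step 4: the bounds.} The function $\mathcal B$ is entire. In $\mathsf b^\sharp$, each of its three real arguments $a$ is replaced by a complex vector $\tilde a$ with $|\tilde a-a|\le|a|/100$, so that $\operatorname{Re}(\tilde a\cdot\tilde a)\ge\frac34|a|^2$. Thus $\mathsf b$ is admissible, and $\|\mathsf b\|_*$ is bounded in terms of $\mathsf p$ alone. By Lemma \ref{lem:V}, the norm of $A$ on either space is at most
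\[
\frac\eta2+\frac{4\epsilon}{\epsilon_1}\big(\|\kk_0\|_*+\|\mathsf b\|_*\big),
\]
which is at most $\eta$ for $\epsilon\le\epsilon(\eta)$, with a suitable $\epsilon(\eta)\in(0,\epsilon_1]$.

To estimate $B$, we leave the variables of integration undeformed. For any $h\in\Li$, the function
\[
(Bh)^\sharp(x,v;\zeta)=\int_\Om\int_{\R^3}\mathcal B(v^\zeta;z-x',v')h(x',v')\,dv'dx'
\]
is holomorphic in $\zeta$. Since $|z-x|\le1$, it is bounded by $C_{\mathsf p}e^{-\alpha|v|^2}\|h\|_\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(i)]
Work in Setting I, with $\eta=1/(2C_0)$ and $\epsilon=\epsilon(\eta)$. By Lemmas \ref{lem:bdd} and \ref{lem:split}, the function $f_0:=Jg+SKJg+SBf$ belongs to $X_\epsilon$, and $SA$ has norm at most $1/2$ on both spaces. By \eqref{iter}, $f=\sum_{i\ge0}(SA)^if_0$ in $\Li$. The same series converges in $X_\epsilon$. Hence
\[
\|f\|_{X_\epsilon}\le2\|f_0\|_{X_\epsilon}\lesssim\|f\|_\alpha+\|g\|_{\alpha,\theta}.
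\]
For real $\zeta$, we have $\mathcal F(x+\delta(x)w,\mu r,y)=f^\sharp(x,r\omega(x,y);\zeta)$. Taking $m=0$ in Lemma \ref{lem:cov}(a), we also have
\begin{equation}\label{mom}
U_p(z)=\int f^\sharp(x,v;\zeta)\,p(v^\zeta)M^{1/2}(v)\,j(x,v;\zeta)\,dv,\qquad z=x+\delta(x)w .
\end{equation}
These two functions of $\zeta$ extend holomorphically to $|\zeta|<\epsilon$, where they are bounded by $e^{-\alpha r^2}\|f\|_{X_\epsilon}$ and $C_p\|f\|_{X_\epsilon}$ respectively. This proves analyticity. Cauchy's inequalities on the polydisc $|w_i|\le\epsilon/2$ give \eqref{cauchy} with $C=2/\epsilon$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The moments $U_p(x)$ determine $f(x,\cdot)$ almost everywhere, because the Fourier transform of $f(x,\cdot)M^{1/2}$ is entire. So $f(x,\cdot)$ is a local equilibrium exactly when $U_p(x)=0$ for all polynomials $p$ orthogonal to $1,v,|v|^2$ in $L^2(M\,dv)$. A real analytic function on $\Om$ that vanishes on a set of positive measure vanishes identically. Apply this to these moments, and to all moments of the difference of two solutions.
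\end{proof}

\begin{remark}\label{rem:ae}
By \eqref{KSK}, $KSKf$ does not change at any point when $f$ is changed on a null set. So if \eqref{IE} holds only almost everywhere, then $Jg+SKJg+SKSKf$ is a representative of $f$ that satisfies it everywhere. For diffuse reflection in Setting II, first redefine $Pf$ everywhere by the second line of \eqref{sys}; the kernels in Section \ref{sec:curved} show that its right-hand side does not depend on null sets either.
\end{remark}

\begin{remark}\label{rem:exist}
For the operators of Proposition \ref{prop:A} and $\alpha>0$, equation \eqref{IE} has a unique solution in every bounded convex domain, by the Fredholm argument of \cite{CHK2}. Indeed, $B$ is compact on $\Li$ by the Arzel\`a--Ascoli theorem, so $(SK)^2$ is within distance $1/2$ of a compact operator. Hence $I-sSK$ is Fredholm for $0\le s\le1$, and $I-SK$ has index zero. If $f=SKf$, then
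\[
0\le\frac12\int_{\Gamma^+}f^2\,n\cdot v=\iint fLf\le0 .
\]
So $Lf=0$ and $v\cdot\nabla_xf=0$, and $f=0$ almost everywhere. Then $f=SKSKf=0$ everywhere.
\end{remark}

\section{Regularity on convex domains of positive Gaussian curvature}\label{sec:curved}

We now work in Setting II. For diffuse reflection, the analyticity of $Pf$ along the wall is part of what must be proved. Let $Y_0$ be the space of bounded Borel functions on $\pO$. Let $Y_\epsilon$ be the space of those $\sigma\in Y_0$ for which $t\mapsto\sigma(y^t)$ extends holomorphically to $|t|<\epsilon$ for every $y$, with a uniform bound. Its norm is the supremum of these extensions. Put $J_0\sigma:=J(M^{1/2}\sigma)$.

\begin{lemma}\label{lem:wall}
The operators $J_0:Y_\epsilon\to X_\epsilon$ and $P:X_\epsilon\to Y_\epsilon$ are bounded, uniformly in $0<\epsilon\le\epsilon_1$. For every $\eta>0$, there are decompositions
\[
PSK=A_1+B_1,\qquad PJ_0=A_2+B_2
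\]
with the following properties for all small $\epsilon$. The operators $B_1:\Li\to Y_\epsilon$ and $B_2:Y_0\to Y_\epsilon$ are bounded. The operator $A_1$ has norm at most $\eta$ from $\Li$ to $Y_0$ and from $X_\epsilon$ to $Y_\epsilon$. The operator $A_2$ has norm at most $\eta$ on both $Y_0$ and $Y_\epsilon$.
\end{lemma}

\begin{proof}
The bound for $J_0$ is proved in the same way as the bound for $Jg$, using $1-2\theta-\theta^2>2\alpha$. For the rest of the proof, let $x\in\pO$ and $\zeta=(0,t,0)$, so that $z=x^t:=\phi_t(x)$. The normal $n(x^t)=N^t(x)/[N^t(x)]$ is holomorphic and bounded in $t$, after decreasing $\epsilon_1$ if necessary. By Lemma \ref{lem:cov}(a),
\[
Ph(x^t)=2\sqrt\pi\int_{n(x)\cdot v>0}h^\sharp(x,v;\zeta)M^{1/2}(v)\,\big(n(x^t)\cdot v^\zeta\big)\,j(x,v;\zeta)\,dv .
\]
This proves the bound for $P$.

The change of variables that led to \eqref{KSK} shows that $PSK$ has the kernel $n(x)\cdot\mathcal K_1(x-x',v')$ on $\Om\times\R^3$, where
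\[
\mathcal K_1(\xi,v'):=\frac{2\sqrt\pi\,\hat\xi}{|\xi|^2}\int_0^\infty M^{1/2}(\varrho\hat\xi)\,e^{-\nu(\varrho)|\xi|/\varrho}\,k(\varrho\hat\xi,v')\,\varrho^2\,d\varrho .
\]
Lemmas \ref{lem:seg} and \ref{lem:cov} hold for $x\in\pO$. So Lemma \ref{lem:V} holds, with the same proof, for operators with values in $Y_\epsilon$, the weight $W$ being replaced by $e^{-\alpha|v'|^2}$. The kernel above is admissible by the argument of Step 2; Lemma \ref{lem:geo}(c) is needed only at the interior point $x'$. Moreover, $\mathcal K_1e^{-\alpha|v'|^2}\in L^1(\R^6)$. Choose a vector polynomial $\mathsf p_1$ such that $\mathcal B_1:=\mathsf p_1(\xi,v')e^{-\xi\cdot\xi-(1-\alpha)v'\cdot v'}$ satisfies
\[
\iint_{\R^6}|\mathcal K_1-\mathcal B_1|\,e^{-\alpha|v'|^2}\,d\xi\,dv'\le\frac\eta4 .
\]
Let $B_1$ be the operator with kernel $n(x)\cdot\mathcal B_1(x-x',v')$. Step 4 then gives the assertions on $A_1$ and $B_1$.

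Finally, $PJ_0\sigma(x)=\int_{\pO}\kk_2(x,y)\sigma(y)\,d\Sigma(y)$ with
\[
\kk_2(x,y)=\frac2\pi\,\frac{\big(n(x)\cdot(x-y)\big)\big(n(y)\cdot(y-x)\big)}{|x-y|^4}\int_0^\infty r^3e^{-r^2-\nu(r)|x-y|/r}\,dr .
\]
This kernel is bounded, and it is continuous off the diagonal. Thus $x\mapsto\kk_2(x,\cdot)$ is continuous with values in $L^1(\pO)$. By the Stone--Weierstrass theorem, there is a polynomial $\mathsf p_2(x,y)$ with
\[
\sup_{x\in\pO}\int_{\pO}|\kk_2-\mathsf p_2|\,d\Sigma(y)\le\frac\eta2 .
\]
Let $B_2$ be the operator with kernel $\mathsf p_2$. Its range consists of polynomials of bounded degree, and it is bounded from $Y_0$ to $Y_\epsilon$. For real $t$, the remainder satisfies
\[
A_2\sigma(x^t)=\int_{\pO}(\kk_2-\mathsf p_2)(x^t,y^t)\,[N^t(y)]\,\sigma(y^t)\,d\Sigma(y).
\]
Apply Lemma \ref{lem:geo}(a) and (b) to the pairs $(x,y)$ and $(y,x)$. They show that the factor multiplying $\sigma(y^t)$ is holomorphic and uniformly bounded in $|t|<\epsilon_1$. By the Schwarz lemma, the norm of $A_2$ on $Y_\epsilon$ is at most $\eta/2+C_\eta\epsilon$.
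\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
For the incoming condition, the Neumann series in the proof of (i), now taken in Setting II, gives $f\in X_\epsilon$ for some $\epsilon>0$.

For diffuse reflection, put $\sigma=Pf$. From $f=Jg+J_0\sigma+SKf$, we obtain
\begin{equation}\label{sys}
\begin{split}
f&=(I+SK)(Jg+J_0\sigma)+SKSKf,\\
\sigma&=PJg+PJ_0\sigma+PSKf .
\end{split}
\end{equation}
By Lemmas \ref{lem:split} and \ref{lem:wall}, this system reads $(f,\sigma)=(f_0,\sigma_0)+\mathcal A(f,\sigma)$, where
\begin{gather*}
f_0:=(I+SK)Jg+SBf\in X_\epsilon,\qquad\sigma_0:=PJg+B_1f+B_2\sigma\in Y_\epsilon,\\
\mathc{}\mathcal A(h,\varsigma):=\big((I+SK)J_0\varsigma+SAh,\ A_1h+A_2\varsigma\big).
\end{gather*}
Let $C_1$ bound $(I+SK)J_0$ from $Y_0$ to $\Li$ and from $Y_\epsilon$ to $X_\epsilon$. It does not depend on $\eta$ or $\epsilon$. Give both $\Li\times Y_0$ and $X_\epsilon\times Y_\epsilon$ the norm $\|h\|+4C_1\|\varsigma\|$. On either space,
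\[
\|\mathcal A(h,\varsigma)\|\le(C_0+4C_1)\eta\,\|h\|+(1+4\eta)C_1\|\varsigma\| .
\]
Choose $\eta$ so small that $\mathcal A$ has norm at most $1/2$, and then choose $\epsilon$. The Neumann series gives $(f,\sigma)\in X_\epsilon\times Y_\epsilon$.

It remains to read off analyticity. The map $(x,y,r)\mapsto(x,r\omega(x,y))$ is an analytic diffeomorphism from $\Om\times\pO\times(0,\infty)$ onto $\Om\times(\R^3\setminus\{0\})$. It is also an analytic diffeomorphism from $\{(x,y)\in\pO\times\pO\mid x\ne y\}\times(0,\infty)$ onto $\Gamma^+$. In these coordinates, $\Phi_\zeta$ sends a fixed point to $(z,y^t,\mu r)$, which is analytic in $\zeta$.

We claim that this map of $\zeta$ is a submersion at $\zeta=0$. The derivative of $y^t$ in the direction $t$ is $c$ times the tangential part of $t(y)$, and $m$ moves the speed. If $x\in\Om$, then $w$ moves $z$ in every direction without moving $y^t$. If $x\in\pO$, we use the fact that an affine map can take arbitrary values at the two distinct points $x$ and $y$. This proves the claim.

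An analytic submersion has analytic local sections. Composing $f^\sharp$ with such a section shows that $f$ is real analytic near every point of $\Om\times(\R^3\setminus\{0\})$, and that its trace on $\Gamma^+$ is real analytic.

For $x\in\pO$ and $\zeta=(0,t,0)$, the outgoing part of a moment at $x^t$ is given by the integral in \eqref{mom}, taken over $n(x)\cdot v>0$. The incoming part is given by the same integral with $f^\sharp p(v^\zeta)$ replaced by
\[
\big(g(x^t,-v^\zeta)+\sigma(x^t)M^{1/2}(v)\big)\,p(-v^\zeta),
\]
where $\sigma=0$ in the case of \eqref{in}. Both parts extend holomorphically in $t$. Since $t\mapsto x^t$ is a submersion into $\pO$, the moments of the trace are real analytic on $\pO$.
\end{proof}

\section{Construction of counterexamples}\label{sec:counter}

A non-convex wall casts shadows. In a rarefied gas the density is then nearly zero on one open set and positive on another, and this is incompatible with uniform Cauchy estimates.

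\begin{proof}[Proof of Lemma \ref{lem:opt}]
Since $\Om$ is the interior of $\overline\Om$, the set $\overline\Om$ is not convex. So there are two points of $\Om$ whose connecting segment leaves $\overline\Om$. Call one of them $x_0$, and let $y_0\in\pO$ be a point of the segment that lies beyond an exterior point, as seen from $x_0$. There are balls $B_0\subset\Om$ around $x_0$ and $B_1$ around $y_0$ such that every segment from $B_0$ to $B_1$ leaves $\overline\Om$. Consequently,
\begin{equation}\label{shadow}
q(x,v)\notin B_1\qquad\text{for all }x\in B_0,\ v\ne0 .
\end{equation}
Choose $\varphi\in C_c^\infty(B_1)$ with $0\le\varphi\le1$ and $\varphi=1$ near $y_0$.

In the domain $\lambda\Om$, we have $\tau\le\lambda\operatorname{diam}(\Om)/|v|$. Hence
\[
|Sh(x,v)|\le\min\Big\{\frac1{\nu_0},\frac{\lambda\operatorname{diam}\Om}{|v|}\Big\}e^{-\alpha|v|^2}\|h\|_\alpha .
\]
By the second bound in \eqref{caf}, $KS$ has norm $O(\lambda)$ on $\Li$. For small $\lambda$, the unique solution of \eqref{IE} is therefore
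\[
f_\lambda=Jg+S(I-KS)^{-1}KJg .
\]
It is bounded in $\Li$ uniformly in $\lambda$. As $\lambda\to0$, we have $f_\lambda(\lambda x,v)\to\varphi(q(x,v))M^{1/2}(v)$ for all $x\in\Om$ and $v\ne0$, where $q$ refers to $\Om$. By dominated convergence, the rescaled densities converge pointwise:
\[
u_\lambda(x):=\int f_\lambda(\lambda x,v)M^{1/2}\,dv\ \longrightarrow\ u_0(x):=\int\varphi(q(x,v))M(v)\,dv .
\]

By \eqref{shadow}, $u_0=0$ on $B_0$. Now let $x\in\Om$ be close to $y_0$, and let $y$ be a nearest boundary point. The ray from $x$ through $y$ crosses $\pO$ transversally at $y$. So $\varphi(q(x,v))=1$ for all $v$ in an open cone around $x-y$, and $u_0(x)>0$.

Suppose that the densities satisfied \eqref{cauchy} with constants independent of $\lambda$. For small $\lambda$, the distance to the boundary of $\lambda\Om$ is less than $1$, so rescaling would give
\[
|\partial^\beta u_\lambda(x)|\le C'\beta!\,(C/d(x))^{|\beta|}\qquad\text{in }\Om .
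\]
By the Arzel\`a--Ascoli theorem, $u_0$ would be smooth and would obey the same bounds, so it would be real analytic. But $\Om$ is connected, $u_0$ vanishes on $B_0$, and $u_0$ is not identically zero. This contradiction proves the lemma, and completes the proof of Theorem \ref{main}.
\end{proof}

\end{document}
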